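\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\def\Z{\mathbf{Z}}
\def\Q{\mathbf{Q}}
\def\C{\mathbf{C}}
\def\Zp{\Z_p}
\def\Qp{\Q_p}
\def\cO{\mathcal{O}}
\def\m{\mathfrak{m}}
\def\one{\mathbf{1}}
\def\Hom{\mathrm{Hom}}
\def\Gal{\mathrm{Gal}}
\def\Res{\mathrm{Res}}
\def\Sel{\mathrm{Sel}}
\def\Selp{\Sel_{p^\infty}}
\def\Scp{\mathcal{S}_p}
\def\selrank{\mathrm{rk}_p}
\def\Sdiv{S_{\mathrm{div}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\coker}{coker}

\title[Growth of Selmer rank via traces]
{Growth of Selmer rank via a congruence for traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

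\begin{abstract}
Let $F/k$ be a Galois extension of number fields of degree $2p^n$, with $p$
an odd prime, and let $K/k$ be its quadratic subextension. Write
$G = \mathrm{Gal}(F/K)$, and $G^+$ for the centralizer in $G$ of an involution
$c \in \mathrm{Gal}(F/k)$. Mazur and Rubin proved, under some local conditions,
that if an elliptic curve $E/k$ has odd $p$-Selmer rank over $K$, then its
$p$-Selmer representation over $F$ contains $\mathbf{Q}_p[G/G^+]$.

We give a short proof, which does not assume the dihedral case and needs no
separate condition at $p$. One explicit isogeny shows that every nontrivial
element of $G$ inverted by $c$ has even trace on the Selmer representation.
The theorem then follows by reducing the inner product of two characters modulo $2$.
\end{abstract}

\maketitle

\section*{Introduction}

Root numbers predict that an elliptic curve has large rank over certain Galois
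extensions of its field of definition. The predicted points can seldom be
found, but the corresponding statement for Selmer groups can sometimes be proved.

A basic result of this kind is due to Mazur and Rubin \cite{MR}. Take a
Galois extension $F/k$ with group $G \rtimes \{1,c\}$, where $G$ is a $p$-group
and $p$ is odd. Put $K = F^G$, and let $G^+$ be the centralizer of $c$ in $G$.
For an elliptic curve $E/k$ satisfying suitable local conditions, they showed
that each irreducible constituent of $\Qp[G/G^+]$ occurs in the $p$-Selmer
representation $\Scp(E/F)$ with multiplicity congruent, modulo $2$, to the
$p$-Selmer rank of $E/K$. When that rank is odd, $\Scp(E/F)$ therefore has
dimension at least $[G:G^+]$.

Their proof has two parts. The first is the dihedral case, which is the main
theorem of \cite{MRannals} and rests on a theory of arithmetic local constants.
The second is a sequence of inductions on $p$-groups, showing that each
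constituent of $\C[G/G^+]$ is induced from a linear character that $c$ inverts.
Dokchitser and Dokchitser \cite{DDsquares,DDself} found another approach to
dihedral extensions, through the isogeny invariance of the
Birch--Swinnerton-Dyer quotient and regulator constants; see \cite{notes} for an
exposition. In \S4 of \cite{DDreg} they treat a larger class of groups,
again by a group-theoretic reduction to dihedral subquotients.

In this paper we shorten both parts, by aiming at the following statement about traces.
\begin{quote}
{\em If $1 \ne g \in G$ and $cgc = g^{-1}$, then the trace of $g$ on $\Scp(E/F)$
is an even integer.}
\end{quote}
This implies the theorem with no induction and no structure theory of $p$-groups.
In the sum over $G$ that computes a multiplicity, the terms indexed by $g$ and
$cg^{-1}c$ are equal, and the unpaired terms with $g \ne 1$ are divisible by $2$.
So only the term $g = 1$ survives modulo $2$.

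The statement about traces involves only extensions of degree $2p$. For these we
write down a skew-symmetric integer matrix of size $p+1$, which defines an isogeny
from a twist of $E^{p+1}$ to its own quadratic twist. Its local indices
are the inverse absolute values of its determinant, so their product is $1$.
Global duality then says that a certain Selmer group has square order, and this
is the evenness we want. The only deep results we quote are two classical
duality theorems, Theorems \ref{cassels} and \ref{duality}. We need no arithmetic
local constants, regulator constants, periods or Tamagawa numbers, and we do not
distinguish between ordinary and supersingular reduction. The idea of using an
isogeny of this type is the Dokchitsers'; see Remark \ref{credit}.

The theorem is stated in \S\ref{setting}, and \S\ref{group} contains all the group
theory. We construct the isogeny in \S\ref{isog}, apply it in \S\ref{dih}, and
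finish the proof in \S\ref{proof}.

\section{Setting and statement of the theorem}
\label{setting}

Throughout, $p$ is an odd prime and $k \subset K \subset F$ are number fields, with
$F/k$ Galois, $[K:k] = 2$, and $G := \Gal(F/K)$ of $p$-power order. Choose an
involution $c \in \Gal(F/k)$, write $g^c := cgc$, and let $G^+$ be the group of
$g \in G$ with $g^c = g$.

Let $E/k$ be an elliptic curve. For a number field $L \supset k$, write
$\Selp(E/L)$ for the $p$-power Selmer group, and put
$$
\Scp(E/L) := \Hom(\Selp(E/L),\Qp/\Zp) \otimes_{\Zp} \Qp, \qquad
\selrank(E/L) := \dim_{\Qp}\Scp(E/L).
$$
Recall that for any abelian variety $B/L$ and finite Galois extension $L'/L$,
the restriction map
\begin{equation}
\label{res}
\Selp(B/L) \longrightarrow \Selp(B/L')^{\Gal(L'/L)}
\end{equation}
has finite kernel and cokernel (the groups are cofinitely generated, and
corestriction is an inverse up to the factor $[L':L]$). In particular
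$\Scp(E/F^H) \cong \Scp(E/F)^H$ for every subgroup $H$ of $G$.

\begin{thm}[Mazur and Rubin \cite{MR}]
\label{main}
Assume that
\begin{itemize}
\item[$(*)$]
each prime of $k$ at which $E$ has bad reduction splits in $K/k$ or
is unramified in $F/K$.
\end{itemize}
Then:
\begin{enumerate}
\item
When $\selrank(E/K)$ is odd, $\Qp[G/G^+]$ embeds in $\Scp(E/F)$ as a
$\Qp[G]$-module, and so $\selrank(E/F) \ge [G:G^+]$.
\item
Each irreducible $\Qp[G]$-submodule of $\Qp[G/G^+]$ occurs in $\Scp(E/F)$
with multiplicity congruent to $\selrank(E/K)$ modulo $2$.
\end{enumerate}
\end{thm}

\begin{rem}
Theorem 1.1 of \cite{MR} has the same conclusions. In addition to $(*)$, it
requires that at each prime above $p$ not split in $K/k$, the reduction of $E$ be
good ordinary, or good supersingular of a special kind. We will not use this.
\end{rem}

\begin{rem}
\label{credit}
Dokchitser and Dokchitser \cite{DDsquares} introduced the method of determining
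Selmer parities by applying duality, modulo squares, to an isogeny between products
of Weil restrictions. The rational isomorphism $\varphi$ of \S\ref{isog} is a
rearrangement of their relation between the permutation representations of a
dihedral group. The case $[F:k] = 2p$ (Theorem \ref{dihthm} below) can also be
deduced from Proposition 4.17 of \cite{DDsquares} by computing Tamagawa factors, so
we do not claim the removal of the condition at $p$ as new. What we contribute is the
reduction modulo $2$ in Proposition \ref{cong}, and the direct proof of Theorem
\ref{dihthm} that our choice of isogeny allows.

The handling of kernels and cokernels in \S\ref{isog} follows Tate's proof of isogeny
invariance (\S{I.7} of \cite{ADT}; compare Lemma 3.8 of \cite{schaefer}).
For $p$-groups, Lemma \ref{gelfand} is part of Proposition 4.4 of \cite{MR}. Our proof
of it is Gelfand's classical trick, for which see \S4 of \cite{CST}.
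\end{rem}

\section{Characters of odd-order groups with an involution}
\label{group}

In this section $G$ may be any finite group of odd order, and $g \mapsto g^c$ any
automorphism whose square is the identity, with fixed subgroup $G^+$. Put
$$
g^* := (g^c)^{-1},
$$
and extend $*$ linearly to an anti-automorphism of $\C[G]$. Thus $g^* = g$ if and only if
$c$ inverts $g$, and $gg^* = 1$ if and only if $g \in G^+$.

\begin{lem}
\label{gelfand}
If an irreducible character $\chi$ of $G$ occurs in $\C[G/G^+]$, then it occurs
exactly once, and $\chi(g^*) = \chi(g)$ for every $g \in G$.
\end{lem}

\begin{proof}
Let $e := |G^+|^{-1}\sum_{h \in G^+} h$, so $e^* = e$ and $\C[G/G^+] \cong \C[G]e$.
Given $g \in G$, let $s$ be the square root of $gg^*$ in the odd-order group
$\langle gg^* \rangle$. Then $s^* = s$ and
$(s^{-1}g)(s^{-1}g)^* = s^{-1}gg^*s^{-1} = 1$. Hence $g \in sG^+$, and
$ege = ese$ is fixed by $*$. So the anti-automorphism $*$ is the identity on
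$e\C[G]e$. This algebra is therefore commutative, which means that $\C[G]e$ is
multiplicity free.

Let $e_\chi$ be the primitive central idempotent attached to $\chi$. Then $ee_\chi$
is a nonzero element of $e\C[G]e$, so $ee_\chi = (ee_\chi)^* = ee_\chi^*$. Distinct
primitive central idempotents are orthogonal, so $e_\chi^* = e_\chi$. Comparing
coefficients gives $\chi(g^*) = \chi(g)$.
\end{proof}

\begin{prop}
\label{cong}
Let $\xi$ be a $\Z$-valued character of $G$ with $\xi(g^c) = \xi(g)$ for every $g$.
Suppose that $\xi(g)$ is even whenever $g^c = g^{-1} \ne 1$. Then
$$
\langle \chi,\xi \rangle \equiv \xi(1) \pmod{2}
$$
for every irreducible character $\chi$ occurring in $\C[G/G^+]$.
\end{prop}

\begin{proof}
Since $\xi$ is real, we have $\xi(g^*) = \xi(g)$ and
$$
|G|\,\langle \chi,\xi \rangle - \chi(1)\xi(1) = \sum_{g \ne 1} \chi(g)\xi(g).
$$
By Lemma \ref{gelfand} the terms with $g^* \ne g$ come in equal pairs, and in the
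other terms $\xi(g)$ is even. So the rational integer on the left is twice an
algebraic integer, and hence is even. As $|G|$ and its divisor $\chi(1)$ are odd,
the proposition follows.
\end{proof}

\section{A skew-symmetric isogeny}
\label{isog}

In this section and the next we assume $(*)$, and we assume that $\Gamma := \Gal(F/k)$
is dihedral of order $2p$. Fix a generator $g$ of $G$, let $\Tr := \sum_{h \in G}h$, and
let $\epsilon$ be the quadratic character of $\Gamma$. The irreducible
$\Qp[G]$-modules are the trivial module $\one$ and $\rho := \Qp(\zeta)$, where
$g$ acts as a primitive $p$-th root of unity $\zeta$.

\begin{defn}
Let $M$ be the free abelian group with basis $e_i$ ($i \in \Z/p\Z$) and $e_\infty$.
Define an action of $\Gamma$ on $M$, and an endomorphism $\varphi$ of $M$, by
\begin{align*}
ge_i &= e_{i+1}, & ce_i &= e_{-i}, & \varphi e_i &= e_{i-1} - e_{i+1} - e_\infty, \\
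ge_\infty &= e_\infty, & ce_\infty &= -e_\infty, &
    \varphi e_\infty &= \textstyle\sum_{i \in \Z/p\Z} e_i.
\end{align*}
\end{defn}

The matrix of $\varphi$ is skew-symmetric, $\varphi g = g\varphi$, and
$\varphi c = -c\varphi$. For a $G$-module $V$, we identify $V \times V^G$ with
$(M \otimes V)^G$ by $(x,y) \mapsto \sum_i e_i \otimes g^ix + e_\infty \otimes y$.
In these coordinates
\begin{equation}
\label{coords}
\varphi(x,y) = (gx - g^{-1}x + y,\, -\Tr x), \qquad c(x,y) = (cx,-cy),
\end{equation}
the second formula applying when $V$ is a $\Gamma$-module.

\begin{lem}
\label{det}
If $V \cong \one^a \oplus \rho^b$, then the determinant of $\varphi$ on
$(M \otimes V)^G$ is $p^{a+b}$. The determinant of $\varphi$ on $M$ is $p^2$.
\end{lem}

\begin{proof}
For $V = \one$ we have $\varphi(x,y) = (y,-px)$. For $V = \rho$, the map $\varphi$ is
multiplication by $\zeta - \zeta^{-1}$, which has norm $p$. For the last assertion
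take $V = \Qp[G] \cong \one \oplus \rho$, so that $(M \otimes V)^G \cong M \otimes \Qp$.
\end{proof}

Let $A := M \otimes E$ be the twist of $E^{p+1}$ whose group of $\bar{k}$-points is
$M \otimes E(\bar{k})$, with the diagonal Galois action (see \S2 of \cite{milne}).
Let $A' := (M \otimes \epsilon) \otimes E$ be its quadratic twist by $K/k$. Over $K$,
both become $\Res_{F/K}E \times E$. Since $\Gamma$ acts by signed permutation matrices,
the product polarization of $E^{p+1}$ descends to principal polarizations of $A$ and $A'$.
Under these, the dual of a map given by an integer matrix is given by the transposed
matrix.

Fix $n \ge 0$ and put $\psi := p^n\varphi$. Its determinant $d$ on $M$ is a power of $p$.
Since $\psi$ commutes with $g$ and anticommutes with $c$, it defines $k$-isogenies of
$p$-power degree
$$
\psi : A \longrightarrow A', \qquad \psi : A' \longrightarrow A.
$$
By skew-symmetry, these are dual to each other up to sign.

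For a homomorphism $f : Y \to Y'$ of abelian groups with finite kernel and cokernel, put
$z(f) := |\coker f|/|\ker f|$. This index is multiplicative in short exact sequences,
and equals $|Y'|/|Y|$ if $Y$ and $Y'$ are finite. For a place $v$ of $k$, let $|x|_v$ be
the factor by which multiplication by $x$ scales Haar measure on $k_v$.

\begin{prop}
\label{local}
For every place $v$ of $k$,
$$
z\bigl(\psi : A(k_v) \to A'(k_v)\bigr) = |d|_v^{-1}.
$$
\end{prop}

\begin{proof}
Choose a place of $F$ above $v$ whose decomposition group $D$ is a subgroup of $G$, or
$\langle c \rangle$, or $\Gamma$. In each case we will compose $\psi$ with an isomorphism
$w$ to obtain an endomorphism, whose index is given by its determinant.

\medskip\noindent
{\em Case 1: $D \ne \Gamma$.}
There is an isomorphism of $\Z[D]$-modules $w : M \otimes \epsilon \to M$. This is clear
if $D \subset G$. If $D = \langle c \rangle$, then
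$M \cong \Z[D]^{(p-1)/2} \oplus \Z e_0 \oplus \Z e_\infty$, and up to isomorphism twisting
by $\epsilon$ preserves the first summand and exchanges the other two.

So $w$ gives an isomorphism $A' \to A$ over $k_v$, and $w\psi$ is an endomorphism of the
compact $k_v$-analytic group $A(k_v)$ whose differential has determinant $\pm d$. If $\mu$
is a Haar measure on $A(k_v)$, the change of variables formula gives
$$
|\ker(w\psi)| \cdot \mu(w\psi A(k_v)) = |d|_v \cdot \mu(A(k_v)),
$$
which is the desired equality.

\medskip\noindent
{\em Case 2: $D = \Gamma$.}
Now $v$ is finite, and $K_v := K \otimes_k k_v$ and $F_v := F \otimes_k k_v$ are fields.
The quotient of $\Gamma$ by the inertia group is cyclic, so $F_v/K_v$ is totally ramified.
Hence $F_v$ and $K_v$ have the same residue field $\kappa$, and by $(*)$ the curve $E$ has
good reduction at $v$.

For an abelian group $Y$ with anticommuting actions of $c$ and $\psi$, let $Y^\pm$ be the
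subgroups where $c = \pm1$, and put $z(Y) := z(\psi : Y^+ \to Y^-)$. We must compute $z(P)$,
where $P := A(K_v) = E(F_v) \times E(K_v)$ with the operators \eqref{coords}. Since $\psi$
is bijective on the prime-to-$p$ part of the profinite group $P$, we may pass to pro-$p$
parts, on which $Y \mapsto Y^\pm$ is exact and so $z$ is multiplicative.

Let $\tilde{E}$ be the reduction of $E$ and $\hat{E}$ its formal group, and let $\m_F$, $\m_K$
be the maximal ideals of the rings of integers of $F_v$, $K_v$. There is an exact sequence
$$
0 \longrightarrow P_1 \longrightarrow P \longrightarrow
   \tilde{E}(\kappa) \times \tilde{E}(\kappa) \longrightarrow 0,
   \qquad P_1 := \hat{E}(\m_F) \times \hat{E}(\m_K).
$$
On the finite quotient, swapping the two coordinates anticommutes with $c$, so its two
eigenspaces have the same order. Hence $z(P) = z(P_1)$. If $v \nmid p$, then $P_1$ has
trivial pro-$p$ part and $|d|_v = 1$, and we are done.

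Suppose $v \mid p$, and let $\Lambda$ be the additive group $\m_F \times \m_K$, again with the
operators \eqref{coords}. The formal logarithm identifies
$P_2 := \hat{E}(p\m_F) \times \hat{E}(p\m_K)$ with $p\Lambda$, compatibly with $c$ and $\psi$
(Theorem IV.6.4 of \cite{silverman}). The finite $\langle c \rangle$-modules $P_1/P_2$ and
$\Lambda/p\Lambda$ have the same composition factors, because
$\hat{E}(\m^i)/\hat{E}(\m^{i+1}) \cong \m^i/\m^{i+1}$ for $\m = \m_F, \m_K$. Therefore
$z(P_1) = z(\Lambda)$.

As $p$ is odd, $F_v$ is obtained from the fixed field of $c$ by adjoining the square root of a
unit or of a uniformizer. In either case $F_v$ has a uniformizer $\pi$ with $c\pi = -\pi$.
Since $F_v/K_v$ is totally ramified,
$$
(\pi,0),\ (\pi^2,0),\ \ldots,\ (\pi^p,0),\ (0,N_{F_v/K_v}\pi)
$$
is an $\cO_{K_v}$-basis of $\Lambda$, and $c$ multiplies these $p+1$ vectors alternately by $-1$
and $+1$. Let $w$ be the $\cO_{K_v}$-linear involution swapping the first with the second, the
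third with the fourth, and so on. Then $wc = -cw$, so $w$ maps $\Lambda^-$ isomorphically onto
$\Lambda^+$, and
$$
z(\Lambda) = [\Lambda^+ : w\psi\Lambda^+] = |{\det}_{\cO_{k_v}}(w\psi \mid \Lambda^+)|_v^{-1}.
$$
By Galois descent, an $\cO_{k_v}$-basis of $\Lambda^+$ is a $K_v$-basis of
$F_v \times K_v = (M \otimes F_v)^G$, and hence an $F_v$-basis of $M \otimes F_v$. So the
determinant is $\det(w)\det(\psi) = \pm d$.
\end{proof}

\section{Dihedral extensions of degree $2p$}
\label{dih}

We first recall the two classical results that we need.

\begin{thm}[Cassels \cite{cassels}]
\label{cassels}
For an elliptic curve $E$ over a number field $L$, the quotient of $\Selp(E/L)$ by its maximal
divisible subgroup is finite of square order.
\end{thm}

For an isogeny $f : B \to B'$ of abelian varieties over a number field $L$, let $\Sel_f(B/L)$
be the kernel of $H^1(L,B[f]) \to \prod_v H^1(L_v,B)$, and put
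$$
s(f,B/L) := \frac{|\Sel_f(B/L)|}{|B(L)[f]|}.
$$

\begin{thm}[Poitou--Tate duality]
\label{duality}
If $f : B \to B'$ is an isogeny of odd degree over $k$, with dual $f^t : (B')^t \to B^t$, then
$$
s(f,B/k) = s(f^t,(B')^t/k) \prod_v z\bigl(f : B(k_v) \to B'(k_v)\bigr),
$$
where $v$ runs through all places of $k$.
\end{thm}

\begin{proof}
This is the Greenberg--Wiles formula (Theorem 8.7.9 of \cite{NSW}) for the module $B[f]$ with
the local conditions $B'(k_v)/fB(k_v) \subset H^1(k_v,B[f])$. By Tate's local duality, the dual
conditions are those that define $\Sel_{f^t}$. See also the proof of Theorem I.7.3 of \cite{ADT}.
\end{proof}

\begin{thm}
\label{dihthm}
Suppose that $F/k$ is dihedral of degree $2p$ and $(*)$ holds. If
$\Scp(E/F) \cong \one^a \oplus \rho^b$ as a $\Qp[G]$-module, then $a \equiv b \pmod{2}$.
\end{thm}

\begin{proof}
Let $S := \Selp(A/K)$, and let $\Sdiv$ be its maximal divisible subgroup. By Shapiro's lemma
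$S \cong \Selp(E/F) \times \Selp(E/K)$, so $[S:\Sdiv]$ is a square by Theorem \ref{cassels}.
Choose $n$ with $p^nS = \Sdiv$, and let $\psi = p^n\varphi$, which is an endomorphism of $A$
over $K$. We will count $S[\psi]$ in two ways.

First, let $V$ be the dual of $\Scp(E/F)$, so that also $V \cong \one^a \oplus \rho^b$. Since
$\Selp(A/F) = M \otimes \Selp(E/F)$, the map \eqref{res} identifies the rational Tate module of
$\Sdiv$ with $(M \otimes V)^G$. This space has even dimension $r = 2a + (p-1)b$. By Lemma
\ref{det}, $\psi$ is surjective on $\Sdiv$ with kernel of order $p^{nr+a+b}$. Since
$\psi S = \Sdiv = \psi\Sdiv$, we conclude that
\begin{equation}
\label{count1}
|S[\psi]| = [S:\Sdiv] \cdot p^{nr+a+b}.
\end{equation}

Second, let $T$ be the finite group $A(K)[p^\infty]$. The cohomology of
$0 \to A[\psi] \to A[p^\infty] \xrightarrow{\psi} A[p^\infty] \to 0$ gives an exact sequence
$$
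0 \longrightarrow T/\psi T \longrightarrow \Sel_\psi(A/K) \longrightarrow S[\psi] \longrightarrow 0,
$$
because both Selmer groups consist of the classes whose image in $H^1(K,A)$ is everywhere locally
trivial. As $|T/\psi T| = |T[\psi]|$, this shows that $|S[\psi]| = s(\psi,A/K)$. The degree of
$\psi$ is odd, so decomposing under $\Gal(K/k)$ gives
$$
\Sel_\psi(A/K) \cong \Sel_\psi(A/k) \times \Sel_\psi(A'/k), \qquad
A(K)[\psi] \cong A(k)[\psi] \times A'(k)[\psi].
$$
Finally, $s(\psi,A/k) = s(\psi,A'/k)$ by Theorem \ref{duality}, Proposition \ref{local}, and the
product formula $\prod_v |d|_v = 1$. Therefore
\begin{equation}
\label{count2}
|S[\psi]| = s(\psi,A/k)\,s(\psi,A'/k) = s(\psi,A/k)^2.
\end{equation}
Comparing \eqref{count1} with \eqref{count2} shows that $p^{a+b}$ is a square.
\end{proof}

\section{Proof of Theorem \ref{main}}
\label{proof}

Now let $F/K/k$ be as in \S\ref{setting}, and assume $(*)$. Embed $\Qp$ in $\C$, and let $\xi$ be
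the character of $G$ on $X := \Scp(E/F)$. All of $\Gal(F/k)$ acts on $X$, so $\xi(g^c) = \xi(g)$
for every $g \in G$.

\begin{prop}
\label{trace}
The character $\xi$ is $\Z$-valued, and $\xi(g)$ is even whenever $g^c = g^{-1} \ne 1$.
\end{prop}

\begin{proof}
Let $g \in G$. The cyclotomic polynomials $\Phi_{p^j}$ are irreducible over $\Qp$, so the
characteristic polynomial of $g$ on $X$ has the form $\prod_{j \ge 0}\Phi_{p^j}^{a_j}$. The roots of
$\Phi_{p^j}$ add up to $1$ if $j = 0$, to $-1$ if $j = 1$, and to $0$ otherwise. Thus
$$
\xi(g) = a_0 - a_1 \in \Z.
$$

Suppose $g^c = g^{-1} \ne 1$, and let $k' \subset K' \subset F'$ be the fixed fields of
$\langle g,c \rangle$, $\langle g \rangle$, and $\langle g^p \rangle$. Then $F'/k'$ is dihedral of
degree $2p$. It inherits $(*)$, because $K' = Kk'$ and $K \subset K' \subset F' \subset F$. As a
module over $\Gal(F'/K')$ we have
$$
\Scp(E/F') \cong X^{\langle g^p \rangle} \cong \one^{a_0} \oplus \rho^{a_1},
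$$
so $a_0 - a_1$ is even by Theorem \ref{dihthm}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{trace} and \ref{cong}, the multiplicities $\langle \chi,\xi \rangle$ all have
the same parity as $\chi$ runs through the irreducible characters occurring in $\C[G/G^+]$. The
trivial character is one of these, and its multiplicity is $\dim X^G = \selrank(E/K)$.

Let $W$ be an irreducible $\Qp[G]$-submodule of $\Qp[G/G^+]$, and let $\chi$ be an irreducible
constituent of $W \otimes_{\Qp} \C$. By Lemma \ref{gelfand}, $\chi$ occurs only once in
$W \otimes_{\Qp} \C$. Nonisomorphic irreducible $\Qp[G]$-modules have no complex constituent in
common, so the multiplicity of $W$ in $X$ is $\langle \chi,\xi \rangle$. This proves (ii).

If $\selrank(E/K)$ is odd, then by (ii) every such $W$ occurs in $X$. Since $\Qp[G/G^+]$ is
multiplicity free by Lemma \ref{gelfand}, it embeds in $X$. This proves (i).
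\end{proof}

\end{document}
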